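\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\ord}{\underline{\operatorname{ord}}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}

\begin{document}
\title{Poincar\'e inequalities, the Osgood condition and doubling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a rearrangement-invariant space with fundamental function $\phi_X$. Mart\'{\i}n proved that, for measures of bounded lower local dimension, an $(X,L^1)$-Poincar\'e inequality forces doubling exactly when $L\log L\not\hookrightarrow X$. We remove the geometric assumption and find that the threshold moves: it becomes $\int_0^1ds/\phi_X(s)<\infty$. This condition is always sufficient. We prove that it is necessary whenever $t\phi_X(1/t)\le t^{O(1/\log\log t)}$, and in particular whenever $X$ contains some $L(\log L)^p$. The counterexamples are compact and geodesic, and satisfy the inequality with the same ball on both sides. Between the two thresholds we determine the optimal small-ball hypothesis.
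\end{abstract}

\maketitle

\section{Introduction}

A metric measure space $(\Omega,d,\mu)$ will always mean a metric space with a nonatomic Borel measure that is positive and finite on balls. Balls are open. If $B=B(x,r)$, then $r_B=r$, $\sigma B=B(x,\sigma r)$, $\mu_B=\mu|_B/\mu(B)$ and $f_B=\int f\,d\mu_B$. We call $\mu$ doubling when $\mu(2B)/\mu(B)$ is bounded over all balls.

Doubling and a Poincar\'e inequality are the two standard hypotheses of first-order analysis on such spaces (see \cite{HaK,HKST}). A sufficiently strong form of the second implies the first. This was shown for a power gain of integrability in \cite{KMR,AH}. Korobenko \cite{Ko} proved, for Sobolev inequalities, that a gain $L(\log L)^\alpha$ with $\alpha>1$ is enough. Finer sufficient conditions are due to Heikkinen and Karak \cite{HeK} for Orlicz spaces, and to Mart\'{\i}n and Ortiz \cite{MO} for rearrangement-invariant (r.i.) spaces. We use the following formulation from \cite{M}; the notation is recalled in Section~\ref{sec:pre}.

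\begin{definition}
Let $X$ be an r.i.\ space on $(0,1)$, and let $C_P>0$, $\sigma\ge1$. The $(X,L^1)$-Poincar\'e inequality is the estimate
\begin{equation}\label{eq:PI}
\|f-f_B\|_{X(B,\mu_B)}\le \frac{C_Pr_B}{\mu(\sigma B)}\int_{\sigma B}g\,d\mu ,
\end{equation}
required for all balls $B$, all locally integrable $f$ and all upper gradients $g$ of $f$. Its weaker testing version, required only for bounded Lipschitz $f$, is
\begin{equation}\label{eq:test}
\|f-f_B\|_{X(B,\mu_B)}\le \frac{C_Pr_B}{\mu(B)}\int_{\sigma B}g\,d\mu .
\end{equation}
\end{definition}

Write $\phi_X(s)=\|\chi_{(0,s)}\|_X$ and $U_X(t)=t\phi_X(1/t)$. The main theorem of Mart\'{\i}n \cite[Theorem~1]{M} concerns measures whose lower local dimension is essentially bounded. In that class, \eqref{eq:test} forces doubling if and only if $U_X(t)/\log t$ is unbounded, that is, $L\log L\not\hookrightarrow X$. As far as we know, no non-doubling example beyond $L\log L$ has been available. The infinite-dimensional models for which the optimal space is determined in \cite{M} all stop at $L\log L$. This leaves the following question.
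\begin{center}
\emph{Which spaces $X$ force doubling when nothing is assumed\\ about the metric measure space?}
\end{center}

Our first result shows that the answer is an Osgood condition.

\begin{theorem}\label{thm:main}
Let $X$ be an r.i.\ space on $(0,1)$ such that, for some $H>0$,
\begin{equation}\label{eq:H}
U_X(t)\le t^{H/\log\log t}\qquad\text{for all large }t.
\end{equation}
The following statements are equivalent:
\begin{enumerate}
\item[\rm(i)] $\displaystyle\int_0^1\frac{ds}{\phi_X(s)}<\infty$.
\item[\rm(ii)] Every metric measure space satisfying \eqref{eq:test} is doubling, with a constant depending only on $C_P$ and $X$.
\item[\rm(iii)] Every compact geodesic metric measure space satisfying \eqref{eq:PI} with $\sigma=1$ is doubling.
\end{enumerate}
The implications {\rm(i)}$\Rightarrow${\rm(ii)}$\Rightarrow${\rm(iii)} hold without \eqref{eq:H}.
\end{theorem}

The implication (i)$\Rightarrow$(ii) is close to the criteria of \cite{Ko,HeK,MO}, and follows quickly from the radial inequality of \cite{M}. The new content is (iii)$\Rightarrow$(i).

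Condition \eqref{eq:H} limits the size of $U_X$ and asks for no regularity. It holds as soon as $L(\log L)^p\hookrightarrow X$ for some $p<\infty$. We do not know whether it can be omitted. The only spaces left undecided are those for which (i) and \eqref{eq:H} both fail. For them $U_X$ oscillates wildly: it is below $(\log t)^2$ along one sequence and above $t^{1/\log\log t}$ along another.

For an Orlicz space $L^\Phi$ with $\Phi(1)=1$ we have $\phi_X(s)=1/\Phi^{-1}(1/s)$, so the integral in (i) equals $1+\int_1^\infty dt/\Phi(t)$. Hence, if $\Phi(t)\le t^{1+H/\log\log t}$ for large $t$,
\[
L^\Phi\text{ forces doubling}\quad\Longleftrightarrow\quad\int_1^\infty\frac{dt}{\Phi(t)}<\infty .
\]
Consider, for instance, the iterated logarithms
\[
\Phi(t)\simeq t\,\log t\cdots\log^{(k-1)}t\,(\log^{(k)}t)^\alpha,\qquad k\ge2 .
\]
Doubling was known for $\alpha>1$ \cite{HeK,MO}, and for $0<\alpha\le1$ under the dimension bound \cite{M}. Theorem~\ref{thm:main} shows that it fails in general for every $\alpha\le1$. Thus the dimension bound cannot simply be dropped from \cite[Theorem~1]{M}, and the older criteria are sharp on these scales.

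Between the two thresholds some geometric information is therefore needed. To measure how much, we define the \emph{lower local $X$-order}
\[
\ord_X\mu(x)=\liminf_{r\downarrow0}\frac1{\log(1/r)}\int_{\mu(B(x,r))}^1\frac{ds}{\phi_X(s)} .
\]
For $X=L^1$ this is the lower local dimension. For $X=L\log L$ it is comparable to Helfter's lower local order \cite{He}, which is the lower limit of $\log\log(1/\mu(B(x,r)))/\log(1/r)$.

\begin{theorem}\label{thm:order}
Let $X$ be an r.i.\ space on $(0,1)$ with $U_X(t)/\log t\to\infty$.
\begin{enumerate}
\item[\rm(a)] A space satisfying \eqref{eq:test} is doubling if and only if $\ord_X\mu<1/(9C_P)$ on a dense set. In that case $\ord_X\mu\equiv0$, and the doubling constant depends only on $C_P$ and $X$.
\item[\rm(b)] If \eqref{eq:H} holds and $\int_0^1ds/\phi_X(s)=\infty$, there is a non-doubling compact geodesic space which satisfies \eqref{eq:PI} with $\sigma=1$ and on which $\ord_X\mu$ is bounded.
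\end{enumerate}
\end{theorem}

For these $X$, finite lower local order at $x$ implies $\ord_X\mu(x)=0$, so (a) contains \cite[Theorem~2]{M}. For $X=L\log L(\log\log L)^\alpha$ with $0<\alpha<1$, it is enough to know, on a dense set and along some sequence of radii, that
\[
\log\log\frac1{\mu(B(x,r))}=o\bigl((\log\tfrac1r)^{1/(1-\alpha)}\bigr).
\]
By (b), $o$ cannot be replaced by $O$.

Our examples are $\ell^1$-products of weighted graphs. The $j$-th factor has $e^{O(n_j)}$ edges of length $\ell_j$, and diameter about $n_j\ell_j$. The factors from the $j$-th onwards have total diameter about $R_j=\sum_{i\ge j}n_i\ell_i$. We arrange that $R_j/\ell_j$ is roughly $U_X(e^{n_j})$, and the divergence of the integral in (i) is what makes this possible. To obtain $\sigma=1$ we need graphs in which \emph{every} ball is an expander. Benjamini and Kozma \cite{BK} placed expanders on the levels of a tree, which achieves this for balls centered at the root. For all balls in an unweighted infinite graph of bounded degree, Benjamini conjectured that it is impossible (see \cite{BK,FvL}). We reach all centers by using a tower of coverings and exponentially varying weights.

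Section~\ref{sec:pre} fixes notation and gives two auxiliary lemmas. Section~\ref{sec:prep} contains the radial estimate, the graphs, and the isoperimetric inequality on their product. The theorems are proved in Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:pre}

\subsection{Background and notation}

A Borel function $g\ge0$ is an upper gradient of $f$ if $|f(x)-f(y)|\le\int_\gamma g\,ds$ whenever $\gamma$ is a rectifiable curve from $x$ to $y$.

For r.i.\ spaces we follow \cite{BS}. They have the Fatou property, and we normalize by $\phi_X(1)=1$, so that $\|\cdot\|_{L^1}\le\|\cdot\|_X$. The norm $\|f\|_{X(B,\mu_B)}$ is the $X$-norm of the decreasing rearrangement of $f$ with respect to $\mu_B$. We set
\[
W(u)=U_X(e^u),\qquad w(u)=\max\{W(u),u\},\qquad \Theta(u)=\int_0^u\frac{dv}{W(v)},\qquad u\ge0 .
\]
Since $\phi_X$ is quasiconcave, $W$ is continuous and nondecreasing, with $W(0)=1$. Moreover,
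\[
\phi_X(s)=sW(\log\tfrac1s),\qquad \int_a^1\frac{ds}{\phi_X(s)}=\Theta(\log\tfrac1a).
\]

The letters $C,c$ denote positive absolute constants, which may change from line to line. In particular, they never depend on $X$.

\subsection{Auxiliary lemmas}

The first lemma selects the scales of the construction.

\begin{lemma}\label{lem:scales}
Suppose that $\Theta(\infty)=\infty$, and let $\Lambda\ge2$. There are numbers $N_j$, with $N_1$ as large as we wish, such that the $N_j$ and $W_j=w(N_j)$ satisfy
\[
N_{j+1}\ge\Lambda N_j,\qquad W_{j+1}\ge\Lambda W_j,\qquad
\int_{N_1}^{N_k}\frac{du}{w(u)}\le3\Lambda\sum_{j\le k}\frac{N_j}{W_j}.
\]
Moreover, $\sum_jN_j/W_j=\infty$.
\end{lemma}

\begin{proof}
Let $u_i=\max\{u:w(u)\le\Lambda^i\}$, so that $w(u_i)=\Lambda^i$ and $u_i\to\infty$. Take $i_1$ large, let $i_{j+1}$ be the least $i$ with $u_i\ge\Lambda u_{i_j}$, and put $N_j=u_{i_j}$. The first two inequalities are clear. Since $u_i<\Lambda N_j$ for $i<i_{j+1}$,
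\[
\int_{N_j}^{N_{j+1}}\frac{du}{w(u)}\le\sum_{i_j<i\le i_{j+1}}\Lambda^{1-i}u_i
\le\Lambda\frac{N_{j+1}}{W_{j+1}}+2\Lambda\frac{N_j}{W_j},
\]
which gives the third. Finally, $\int^\infty du/w=\infty$. Indeed, either $w=W$ near infinity, or $w(u)=u$ for arbitrarily large $u$, and for such $u$ we have $\int_{u/2}^udv/w(v)\ge1/2$.
\end{proof}

We also need a tower of expanders with large girth. Let
\[
\mathsf a=\begin{pmatrix}1&2\\0&1\end{pmatrix},\qquad
\mathsf b=\begin{pmatrix}1&0\\2&1\end{pmatrix}.
\]
It is classical that these matrices generate a free group. For an integer $q\ge8$, let $G_0$ be the trivial group, and let $G_t=SL_2(\mathbb Z/3^{qt}\mathbb Z)$ for $t\ge1$. Since $2$ is invertible modulo $3$, the images of $\mathsf a,\mathsf b$ generate $G_t$. We regard $G_t$, $t\ge1$, as a $4$-regular Cayley graph. The reduction $\pi:G_t\to G_{t-1}$ has fibers of equal size, between $Q=\frac89\,27^q$ and $27^q$.

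\begin{lemma}\label{lem:tower}
There is $h_0>0$, independent of $q$ and $t\ge1$, such that
\begin{equation}\label{eq:exp}
h_0\sum_{y\in G_t}f(y)\le\sum_{\text{\rm edges }yy'}|f(y)-f(y')|
\end{equation}
for every $f\ge0$ supported on at most half of $G_t$. Moreover, no nonempty reduced word of length less than $qt$ is trivial in $G_t$.
\end{lemma}

\begin{proof}
Bourgain and Varj\'u \cite{BV} proved the following: if a finite symmetric subset of $SL_d(\mathbb Z)$ generates a Zariski dense subgroup, then the Cayley graphs of its reductions modulo all integers form a family of expanders. Our group is Zariski dense, since its closure contains both unipotent triangular subgroups. This gives \eqref{eq:exp} for characteristic functions, and integration over level sets gives the general case.

The girth bound is Margulis's argument \cite{Ma}. A reduced word of length $1\le l<qt$ is a matrix $M\ne I$ of norm at most $3^l$. The entries of $M-I$ are thus smaller than $3^{qt}$ in absolute value.
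\end{proof}

\section{Preparatory results for the main theorems}\label{sec:prep}

\subsection{The radial estimate}

Put $V_x(r)=\mu(B(x,r))$ and $\Delta_x(r)=\log(V_x(2r)/V_x(r))$. The next lemma is an integrated form of \cite[Lemma~3]{M}.

\begin{lemma}\label{lem:radial}
Assume \eqref{eq:test}. If $\Delta_x(r)\ge\log4$, then
\[
\Theta\bigl(\Delta_x(r)+\Delta_x(r/2)\bigr)\ge\Theta(\Delta_x(r))+\frac1{6C_P}.
\]
\end{lemma}

\begin{proof}
Let $B=B(x,2r)$ and $V=V_x$. Let $V$ be differentiable at $\rho\in(r/2,r)$, and let $0<\varepsilon<r-\rho$. The function $f=\min\{1,(\rho+\varepsilon-d(x,\cdot))_+/\varepsilon\}$ has the upper gradient $\varepsilon^{-1}\chi_{\{\rho<d(x,\cdot)<\rho+\varepsilon\}}$. Since $f_B\le1/4$, we have $|f-f_B|\ge3/4$ on $B(x,\rho)$. Applying \eqref{eq:test} and letting $\varepsilon\to0$ gives
\[
\frac34\,\phi_X\Bigl(\frac{V(\rho)}{V(2r)}\Bigr)\le2C_Pr\frac{V'(\rho)}{V(2r)} .
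\]
With $v(\rho)=\log(V(2r)/V(\rho))$, this yields $W(v)\le-3C_Prv'$. So the nonincreasing function $\Theta\circ v$ has derivative at most $-1/(3C_Pr)$ almost everywhere on $(r/2,r)$, and it drops by at least $1/(6C_P)$ there.
\end{proof}

\subsection{Weighted graphs with expanding balls}

We view a graph as a geodesic space whose edges are intervals. A function on a subset of the graph is called absolutely continuous if it is continuous, and absolutely continuous on each interval of that subset.

\begin{proposition}\label{prop:block}
For every integer $n\ge1$ there are a finite connected graph $Z$ with edges of length $1$, a probability measure $\nu$ with constant density on each edge, and a function $\tau:Z\to[n,3n]$, with the following properties.
\begin{enumerate}
\item[\rm(Z1)] Degrees are at most $C$, and the densities on adjacent edges differ by a factor of at most $C$. Every edge has measure at least $e^{-Cn}$.
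\item[\rm(Z2)] For every ball $B\subset Z$ and every absolutely continuous $f$ on $B$,
\[
\int_B|f-f_B|\,d\nu\le C\int_B|f'|\,d\nu .
\]
\item[\rm(Z3)] For every $x$, we have $d(x,\cdot)\le\tau(x)$ and $\int(\tau(x)-d(x,y))\,d\nu(y)\le C$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\theta=4/(4+h_0)$. Fix $q\ge8$, and then $\beta\in(1,2)$, so that $\beta(\theta+5/Q)<1$. These are absolute constants.

The vertex set of $Z$ is the disjoint union of the layers $G_0,\dots,G_n$. The horizontal edges are those of the Cayley graphs $G_1,\dots,G_n$. The vertical edges join $y\in G_t$ to $\pi y\in G_{t-1}$. A vertex of $G_t$ has weight $\beta^t/|G_t|$. The same weight is given to the horizontal edges of $G_t$ and to the vertical edges between $G_t$ and $G_{t-1}$. The total weight of the edges is comparable to $\beta^n$, and we normalize to obtain $\nu$. Property (Z1) is clear.

\emph{Step 1: discrete balls.} Fix a vertex $v\in G_{t_0}$ and an integer $m\ge0$. Let $\cB$ be the set of vertices within distance $m$ of $v$, and put $\cB_t=\cB\cap G_t$. Translating by an element of $G_n$, we may assume that $v$ is the identity. Write $|y|_k$ for the word length of the image of $y$ in $G_k$. Projecting a path to the lowest-numbered layer that it visits, we see that
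\begin{equation}\label{eq:dist}
d(v,y)=\min_{0\le k\le\min\{t,t_0\}}\bigl(t_0+t-2k+|y|_k\bigr),\qquad y\in G_t .
\end{equation}
Let $t_*=\min\{|m-t_0|,n\}$. If $m\le t_0$, then $\cB_{t_*}$ is a single vertex and $\cB_t$ is empty for $t<t_*$. If $m>t_0$, then $\cB_t=G_t$ for all $t\le t_*$.

For $f\ge0$ on $\cB$, put
\[
a_t=\frac1{|G_t|}\sum_{y\in\cB_t}f(y),\qquad \gamma_t=\frac1{|G_t|}\sum|f(y)-f(y')| .
\]
The second sum runs over the edges $yy'$ inside $\cB_t$ and those from $\cB_t$ to $\cB_{t-1}$. We claim that
\begin{equation}\label{eq:rec}
a_t\le(\theta+5/Q)\,a_{t-1}+6\gamma_t+\gamma_{t-1},\qquad t_*<t\le n .
\end{equation}
Note that $t>|m-t_0|$ in this range. Let $\cB^\circ=\{z\in G_{t-1}:d(v,z)\le m-1\}$. We split $\cB_t$ according to whether $\pi y\in\cB^\circ$.

By \eqref{eq:dist}, each $z\in\cB^\circ$ satisfies $|z|_k\le m-t_0-t+2k<2k$ for some $k$, necessarily with $k\ge1$. So $\cB^\circ$ fills a proportion at most $\sum_{k\ge1}5^{2k}Q^{-k}\le1/2$ of its layer. All horizontal neighbors of $\cB^\circ$ belong to $\cB_{t-1}$. Hence \eqref{eq:exp}, applied to $f\chi_{\cB^\circ}$, gives
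\[
h_0\sum_{\cB^\circ}f\le|G_{t-1}|\gamma_{t-1}+4\sum_{\cB_{t-1}\setminus\cB^\circ}f,
\qquad\text{so}\qquad
\frac1{|G_{t-1}|}\sum_{\cB^\circ}f\le\theta a_{t-1}+\gamma_{t-1}.
\]
Comparing $f(y)$ with $f(\pi y)$, we find that the vertices with $\pi y\in\cB^\circ$ contribute at most $\theta a_{t-1}+\gamma_{t-1}+\gamma_t$ to $a_t$.

If $y\in\cB_t$ and $\pi y\notin\cB^\circ$, the minimum in \eqref{eq:dist} is attained only at $k=t$. Thus $t\le t_0$ and $|y|_t\le m-t_0+t<2t$. Let $y'$ be a horizontal neighbor of $y$ that is closer to the identity, with $y'=y$ if $y$ is the identity. Then $y'\in\cB_t$ and $\pi y'\in\cB_{t-1}$; when $y'=y$, this uses $t>t_0-m$.

The map $y\mapsto\pi y'$ is at most five-to-one. For $t=1$ there are at most five vertices $y$ in all. For $t\ge2$, the map $y\mapsto y'$ is at most five-to-one, and $\pi$ is injective on $\{|y|_t<2t\}$ by Lemma~\ref{lem:tower}, because $4t-2<q(t-1)$. Comparing $f(y)$ with $f(\pi y')$, we find that these vertices contribute at most $(5/Q)a_{t-1}+5\gamma_t$. This proves \eqref{eq:rec}.

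For $1\le t\le t_*$ we have $a_{t-1}\le a_t+\gamma_t$. Multiply these inequalities and \eqref{eq:rec} by $\beta^t$ and sum. Since $\beta(\theta+5/Q)<1<\beta$, we obtain
\begin{equation}\label{eq:hub}
\sum_t\beta^ta_t\le C\beta^{t_*}a_{t_*}+C\sum_t\beta^t\gamma_t .
\end{equation}

\emph{Step 2: proof of {\rm(Z2)}.} Let $B=B(x,s)$. If $s\le1$, then $B$ is connected, has bounded total length and has comparable densities, so the inequality is immediate.

If $s>1$, let $v$ be a vertex nearest to $x$, and let $m$ be the largest integer less than $s-1$. Then $B$ contains $\cB$ and all edges between vertices of $\cB$. Let $M$ be a median of $f$ on $\cB_{t_*}$, which is a single vertex or a full layer. By \eqref{eq:hub} for $|f-M|$, and \eqref{eq:exp} for $(f-M)_\pm$,
\[
\beta^{-n}\sum_t\frac{\beta^t}{|G_t|}\sum_{\cB_t}|f-M|\le C\int_B|f'|\,d\nu .
\]
Every point of $B$ is joined to $\cB$ by a path in $B$ of length at most $C$: move towards $x$, and then to $v$ if necessary. By (Z1), it follows that $\int_B|f-M|\,d\nu\le C\int_B|f'|\,d\nu$, which implies (Z2).

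\emph{Step 3: proof of {\rm(Z3)}.} Let $v\in G_{t_0}$ be a vertex nearest to $x$, and set $\tau(x)=t_0+n+1$. Then $d(x,\cdot)\le\tau(x)$ by \eqref{eq:dist}. Taking $f=1$ in \eqref{eq:hub}, we see that $\cB$ has weight at most $C\beta^{m-t_0}$; for $m\le t_0$ we use $|G_t|\ge\beta^{2t}$. By (Z1), $\nu\{y:d(x,y)\le\tau(x)-s\}\le C\beta^{-s}$ for $s\ge0$. Now integrate in $s$.
\end{proof}

\subsection{The product space}\label{sec:product}

For the rest of this section we assume that $\Theta(\infty)=\infty$. The construction involves an absolute constant $K\ge4$, fixed in Lemma~\ref{lem:loc}, and a number $\Lambda\ge K$, fixed in Proposition~\ref{prop:iso}. The constants $C,c$ do not depend on $\Lambda$.

Take $N_j,W_j$ from Lemma~\ref{lem:scales}, with $N_1\ge\Lambda$, and define
\[
n_j=\lfloor N_j/\Lambda\rfloor,\qquad R_1=1,\qquad R_{j+1}=R_j\Bigl(1-\frac{n_j}{W_j}\Bigr),\qquad \ell_j=\frac{R_j}{W_j}.
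\]
We have $n_j/W_j\le1/\Lambda$ and $\sum n_j/W_j=\infty$, so $R_j\to0$. Since $n_j\ell_j=R_j-R_{j+1}$, we get
\begin{equation}\label{eq:param}
\sum_{i\ge j}n_i\ell_i=R_j,\qquad R_{j+1}\ge\frac{R_j}2,\qquad \ell_{j+1}\le\frac{\ell_j}\Lambda,\qquad \sum_{i\le j}n_i\le4n_j .
\end{equation}

Let $(Z_j,d_j,\mu_j)$ be the graph of Proposition~\ref{prop:block} with $n=n_j$, rescaled so that its edges have length $\ell_j$. Set
\[
\Omega=\prod_{j\ge1}Z_j,\qquad d(x,y)=\sum_{j\ge1}d_j(x_j,y_j),\qquad \mu=\bigotimes_{j\ge1}\mu_j .
\]
This is a compact geodesic space of diameter at most $3$, and $\mu$ is nonatomic with full support. For every $k$ there is $C_k$ such that $\mu(B(x,r))\le\prod_{j\le k}\mu_j(B(x_j,r))\le C_kr^k$. A doubling measure would satisfy a polynomial lower bound for small $r$, so \emph{$\mu$ is not doubling}.

Fix $x\in\Omega$. We abbreviate $d_j=d_j(x_j,y_j)$ and $S_k=d_1+\dots+d_k$, both viewed as functions of $y$. We write $B_j(t)$ for the ball of $Z_j$ with center $x_j$ and radius $t$, and $\tau_j=\ell_j\tau(x_j)$. Integrals are taken with respect to the product measure in the variables involved.

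A pair $(f,g)$ is \emph{admissible} on a subset $Y$ of a product of some of the $Z_j$ if:
\begin{itemize}
\item $f$ is bounded and measurable, and $g\ge0$ is integrable on $Y$;
\item for each $j$ and almost every choice of the other coordinates, $f$ is absolutely continuous in $y_j$ on the slice of $Y$, with $|\partial_jf|\le g$ almost everywhere.
\end{itemize}
Admissibility passes to subsets and to almost every slice. The usual chain and product rules apply.

\begin{lemma}\label{lem:prod}
Let $Y=\prod Y_j$, where each $Y_j$ is a ball of $Z_j$ or an interval in an edge, and $Y_j=Z_j$ for all but finitely many $j$. Put $\lambda_j=\ell_j$ in the first case, and let $\lambda_j$ be the length of $Y_j$ in the second. If $(f,g)$ is admissible on $Y$ and $f_Y$ is the mean of $f$, then
\[
\int_Y|f-f_Y|\le C\Bigl(\sum_j\lambda_j\Bigr)\int_Yg .
\]
\end{lemma}

\begin{proof}
Let $A_j$ denote averaging over $Y_j$. By (Z2), or the Poincar\'e inequality on an interval, $\|f-A_jf\|_1\le C\lambda_j\|g\|_1$. The $A_j$ are contractions of $L^1(Y)$, so $\|f-A_1\cdots A_mf\|_1\le\sum_j\|f-A_jf\|_1$. Finally, $A_1\cdots A_mf\to f_Y$ in $L^1(Y)$, because functions of finitely many coordinates are dense.
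\end{proof}

The next lemma is where the $\ell^1$ metric is essential: the constant in front of $g$ does not depend on $k$.

\begin{lemma}[Boundary layers]\label{lem:trace}
Let $(f,g)$ be admissible on $\{S_k<t_2\}\subset Z_1\times\dots\times Z_k$, with $f\ge0$. Put $F(t)=\int_{\{S_k<t\}}f$. Then $F$ is absolutely continuous and, for almost every $t<t_2$,
\begin{equation}\label{eq:trace}
F'(t)\le C\Bigl(\frac kt+\frac1{\ell_k}\Bigr)F(t)+C\int_{\{S_k<t\}}g .
\end{equation}
Consequently, for $0<t_1<t_2$,
\begin{equation}\label{eq:gron}
F(t_2)\le e^{C(k/t_1+1/\ell_k)(t_2-t_1)}\Bigl(F(t_1)+C(t_2-t_1)\int_{\{S_k<t_2\}}g\Bigr).
\end{equation}
Also, $\mu_j(B_j(t_2))\le(t_2/t_1)^Ce^{C(t_2-t_1)/\ell_j}\mu_j(B_j(t_1))$ for every $j$.
\end{lemma}

\begin{proof}
Let $p_j$ be the density of $\mu_j$ with respect to length. Freeze all coordinates except $y_j$, and put $\Sigma_j(s)=\sum_{d_j=s}fp_j$. By the coarea formula, this is the derivative in $s$ of $\int_{B_j(s)}f\,d\mu_j$.

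From each point $y_j$ with $d_j=s$, follow a geodesic towards $x_j$ for a length $\varrho=\min\{s/2,\ell_j\}$. The value of $f$ at $y_j$ is at most the integral of $f/\varrho+g$ along this segment. By (Z1), the segments have bounded overlap, and $p_j$ varies by a bounded factor on each. Since $s\le2d_j$ on them,
\begin{equation}\label{eq:one}
s\,\Sigma_j(s)\le C\int_{B_j(s)}\Bigl(\Bigl(1+\frac{d_j}{\ell_j}\Bigr)f+d_jg\Bigr)d\mu_j .
\end{equation}
With $f=1$ and $g=0$, this gives the last assertion.

Now write $S_kf=\sum_jd_jf$, and apply Fubini's theorem and the coarea formula in $y_j$ to the $j$-th term. We find that $F$ is absolutely continuous and that, for almost every $t$,
\[
tF'(t)=\sum_{j\le k}\int s_j\,\Sigma_j(s_j),\qquad s_j=t-\sum_{i\ne j}d_i .
\]
Here the $j$-th integral is over the other coordinates, on the set where $s_j>0$. Insert \eqref{eq:one}, and use $\sum_jd_j<t$ and $\ell_j\ge\ell_k$. This gives \eqref{eq:trace}, and Gronwall's inequality gives \eqref{eq:gron}.
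\end{proof}

\begin{lemma}[Localization]\label{lem:loc}
The absolute constant $K$ can be chosen so that the following holds. Let $1\le k<m\le\infty$, and let $B$ be the ball of radius $r$ centered at $x$ in $\prod_{j\le m}Z_j$. Put
\[
\ell=\ell_{k+1},\qquad T=\sum_{k<j\le m}\tau_j,\qquad b=\max\{r-T,Kk\ell\}+2K\ell .
\]
If $(f,g)$ is admissible on $B$ and $f\ge0$, then
\[
\int_Bf\le2\int_{B\cap\{S_k<b\}}f+C\ell\int_Bg .
\]
\end{lemma}

\begin{proof}
In this proof $C$ does not depend on $K$. Put $a=b-K\ell$ and
\[
\psi=\min\Bigl\{1,\frac{(S_k-a)_+}{K\ell}\Bigr\},\qquad
\zeta=\min\Bigl\{1,\frac{(r-S_m)_+}\varepsilon\Bigr\}.
\]

Fix $y_1,\dots,y_k$ with $\psi>0$. On the corresponding slice of $B$ we have $\sum_{j>k}(\tau_j-d_j)>K\ell$. This sum is nonnegative everywhere and has mean at most $C\ell$, by (Z3). So the slice has measure at most $1/2$ if $K$ is large. The function $\zeta f$, extended by zero, therefore vanishes on at least half of $\prod_{k<j\le m}Z_j$. Its integral is then at most twice its mean oscillation, which Lemma~\ref{lem:prod} controls. Multiplying by $\psi$ and integrating in $y_1,\dots,y_k$, we get
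\[
\int_B\zeta\psi f\le C\ell\Bigl(\int_Bg+\frac1\varepsilon\int_{\{r-\varepsilon<S_m<r\}}\psi f\Bigr).
\]

To bound the last term, fix instead $(y_j)_{j>k}$, and apply \eqref{eq:trace} to the pair $(\psi f,\,g+f/(K\ell))$. Only values $t>a\ge Kk\ell$ contribute, and for these $k/t+1/\ell_k\le2/(K\ell)$. Thus
\[
\frac1\varepsilon\int_{\{r-\varepsilon<S_m<r\}}\psi f\le C\int_Bg+\frac C{K\ell}\int_Bf .
\]
Letting $\varepsilon\to0$, we obtain $\int_B\psi f\le C\ell\int_Bg+(C/K)\int_Bf$. Choose $K$ so that $C/K\le1/2$, and note that $\psi=1$ where $S_k\ge b$.
\end{proof}

Let $i\ge1$ and $0<\eta\le\ell_i$. Divide every edge of $Z_1,\dots,Z_i$ into equal closed intervals of length between $\eta/2$ and $\eta$. A \emph{cell} is a product $P=I_1\times\dots\times I_i$ of such intervals; its diameter is at most $i\eta$. Let $\cP=\cP(i,\eta,t)$ be the family of cells that meet $\{S_i<t\}$. Part (b) of the next lemma is a chaining argument of a standard kind (compare \cite{HaK}).

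\begin{lemma}[Cells]\label{lem:cells}
{\rm(a)} For every $P\in\cP$,
\[
\mu\{S_i<t\}\le\mu(P)\Bigl(\frac{Ct}{i\eta}\Bigr)^i\exp\bigl(C\min\{t/\ell_i,n_i\}\bigr).
\]

{\rm(b)} Let $B\subset\Omega$ be a ball. Let $Y$ and $Y_P$, $P\in\cP$, be products of balls in $\prod_{j>i}Z_j$, as in Lemma~\ref{lem:prod}, with $P\times Y\subset P\times Y_P\subset B$. Put $\lambda=i\eta+\ell_{i+1}$ and $p_*=\min_P\mu_B(P\times Y)$. Suppose that
\begin{equation}\label{eq:D}
\int_Bh\le D\Bigl(\sum_{P\in\cP}\int_{P\times Y_P}h+\lambda\int_Bg\Bigr)
\end{equation}
for all admissible pairs $(h,g)$ on $B$ with $h\ge0$. If $(f,g)$ is admissible on $B$, and both $\{f=0\}$ and $\{f=1\}$ have $\mu_B$-measure at least $s$, then
\[
\lambda\int g\,d\mu_B\ge c\min\{s/D,\,p_*\}.
\]
\end{lemma}

\begin{proof}
(a) Put $\Gamma_j=\exp(C\min\{1+t/\ell_j,n_j\})$. By (Z1), we have $\sum_{d_j=s}p_j\le\Gamma_jp_j(I_j)$ for almost every $s<t$, where $p_j(I_j)$ is the density on $I_j$. Hence
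\[
\mu\{S_i<t\}\le e^i\prod_{j\le i}\int_{B_j(t)}e^{-id_j/t}\,d\mu_j
\le e^i\prod_{j\le i}\frac ti\,\Gamma_j\,\frac{2\mu_j(I_j)}\eta ,
\]
and we conclude by \eqref{eq:param}.

(b) Put $\cI=\int g\,d\mu_B$. Let $f_P$ and $\tilde f_P$ be the means of $f$ on $P\times Y_P$ and on $P\times Y$. Lemma~\ref{lem:prod} gives
\begin{equation}\label{eq:cellPI}
\int_{P\times Y_P}|f-f_P|\le C\lambda\int_{P\times Y_P}g ,
\end{equation}
and so $|f_P-\tilde f_P|\le C\lambda\cI/p_*$.

Call two cells neighbors if they differ in only one factor, where their intervals share an endpoint. Integrating $\partial_jf$ along these two intervals gives
\[
|\tilde f_P-\tilde f_{P'}|\le\frac\eta{p_*}\int_{(P\cup P')\times Y}g\,d\mu_B .
\]
Moving the coordinates one at a time towards $x$ shows that any two cells of $\cP$ are joined by a chain of neighbors in $\cP$. A shortest chain has no repetitions. Hence $|f_P-f_{P'}|\le C\lambda\cI/p_*$ for all $P,P'\in\cP$.

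If one of these differences exceeds $1/4$, we are done. Otherwise fix $P_0\in\cP$ and put $h=(|f-f_{P_0}|-1/4)_+$. Then $h\le|f-f_P|$ for every $P$, while $h\ge1/4$ on $\{f=0\}$ or on $\{f=1\}$. By \eqref{eq:D} and \eqref{eq:cellPI}, $s/4\le CD\lambda\cI$.
\end{proof}

\subsection{The isoperimetric inequality on balls}

\begin{proposition}\label{prop:iso}
Assume \eqref{eq:H}, and let $\Lambda$ and then $N_1$ be sufficiently large. Let $(f,g)$ be admissible on a ball $B=B(x,r)\subset\Omega$, with
\[
\mu_B\{f=0\}\ge\tfrac12,\qquad s=\mu_B\{f=1\}>0 .
\]
Then $\phi_X(s)\le Cr\int g\,d\mu_B$.
\end{proposition}

\begin{proof}
By \eqref{eq:H}, we may take $N_1$ so large that
\begin{equation}\label{eq:Hw}
\log w(u)\le Hu/\log u,\qquad u\ge N_1 .
\end{equation}
Since $\Omega=B(x,4)$, we may assume that $r\le4$. Put $u=\log(1/s)$ and $\cI=\int g\,d\mu_B$. We must show that $sW(u)\le Cr\cI$.

Let $T_k=\sum_{j>k}\tau_j$, so that $R_{k+1}\le T_k\le3R_{k+1}$. Let $J$ be the least $k\ge1$ such that
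\begin{equation}\label{eq:J}
r-T_k\ge Kk\ell_{k+1}.
\end{equation}
Both $T_k$ and $k\ell_{k+1}$ decrease to zero, so $J$ exists and \eqref{eq:J} holds for all $k\ge J$. Also $r>R_{J+1}\ge R_J/2$, and hence
\begin{equation}\label{eq:Wl}
W_k\le2r/\ell_k,\qquad k\ge J .
\end{equation}

\emph{Step 1: reduction to finitely many coordinates.} For $k\ge J$, put
\[
\rho=r-T_k,\qquad A=\frac k\rho+\frac1{\ell_k}.
\]
Then $\{S_k<\rho\}\subset B$ and $A\ell_{k+1}\le2/K$. We claim that, if $0<\delta\le\rho/2$ and $(h,\tilde g)$ is admissible on $B$ with $h\ge0$, then
\begin{equation}\label{eq:core}
\int_Bh\le Ce^{CA\delta}\Bigl(\int_{\{S_k<\rho-\delta\}}h+(\delta+\ell_{k+1})\int_B\tilde g\Bigr).
\end{equation}
Indeed, apply Lemma~\ref{lem:loc} with $m=\infty$, so that $b=\rho+2K\ell_{k+1}$. For fixed $(y_j)_{j>k}$, the slice of $B\cap\{S_k<b\}$ is a ball of some radius $t_2\in[\rho,b]$. Apply \eqref{eq:gron} to it with $t_1=\rho-\delta$. The exponent is at most $CA(2K\ell_{k+1}+\delta)\le C+CA\delta$, and \eqref{eq:core} follows.

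\emph{Step 2: the case $u\ge N_J$.} Choose $k\ge J$ with $N_k\le u<N_{k+1}$, and let
\[
\delta=\min\Bigl\{\frac1{2A},\frac r{W(u)}\Bigr\}.
\]
We use Lemma~\ref{lem:cells} with $i=k$, $\eta=\delta/k$, $t=\rho-\delta$ and $Y_P=Y=\prod_{j>k}Z_j$. The sets $P\times Y$ cover $\{S_k<t\}$ and lie in $\{S_k<\rho\}$. By \eqref{eq:core}, condition \eqref{eq:D} holds with $D=C$. Since $W(u)\le W_{k+1}$, \eqref{eq:Wl} gives $\lambda=\delta+\ell_{k+1}\le3r/W(u)$. It is therefore enough to show that $p_*\ge s$.

By \eqref{eq:core} with $h=1$, and Lemma~\ref{lem:cells}(a),
\[
1/p_*\le C(C\rho/\delta)^ke^{Cn_k}.
\]
Since $1/\ell_k=W_k/R_k\le2^kw(u)$, we have $\rho/\delta\le2k+2r/\ell_k+W(u)\le C2^kw(u)$. Thus
\[
\log(1/p_*)\le C(k^2+n_k)+k\log w(u).
\]
Now $u\ge N_k\ge\Lambda^k$. Hence $k\le\log u/\log\Lambda$, and both $k^2$ and $n_k$ are at most $u/\Lambda$. By \eqref{eq:Hw},
\[
\log\frac1{p_*}\le\Bigl(\frac C\Lambda+\frac H{\log\Lambda}\Bigr)u\le u
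\]
if $\Lambda$ is large. So $p_*\ge s$. This is the only step in which \eqref{eq:H} is used.

\emph{Step 3: the case $u<N_J$.} We use Step~1 with $k=J$, and put $\delta=\kappa/(2A)$, where $\kappa\in\{1,J\}$. Then $\delta\le\rho/2$ and $\delta\le\kappa\ell_J/2$.

Suppose first that $J=1$. Apply \eqref{eq:core} to $|f-M|$, where $M$ is the mean of $f$ on $\{S_1<\rho-\delta\}$, and then use Lemma~\ref{lem:prod}. We obtain $s/2\le C\ell_1\cI$. Since $W(u)\le W_1$, \eqref{eq:Wl} finishes this case.

Suppose now that $J\ge2$. By the minimality of $J$,
\[
\rho-\tau_J=r-T_{J-1}<K(J-1)\ell_J .
\]
For fixed $(y_j)_{j>J}$, apply Lemma~\ref{lem:loc} to the ball $\{S_J<\rho-\delta\}$, with $m=J$ and with $J-1$ in place of $k$. Its threshold is $b=K(J+1)\ell_J$. Put $t=\min\{\rho-\delta,b\}$. Combining the result with \eqref{eq:core}, we get
\begin{equation}\label{eq:core2}
\int_Bh\le e^{C\kappa}\Bigl(\int_Eh+\ell_J\int_B\tilde g\Bigr),\qquad
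E=\{S_J<\rho-\delta,\ S_{J-1}<t\}.
\end{equation}

We use Lemma~\ref{lem:cells} with this $t$, with $i=J-1$, and with $\eta=\delta/(2J)\le\ell_J$. The cells have diameter at most $\delta/2$. Define
\[
\varrho_P=\rho-\max_PS_{J-1},\qquad \varrho_0=\rho-t-\delta/2,
\]
so that $\varrho_P\ge\varrho_0\ge\delta/2$, and let
\[
Y_P=B_J(\varrho_P)\times\prod_{j>J}Z_j,\qquad Y=B_J(\varrho_0)\times\prod_{j>J}Z_j .
\]
The sets $P\times Y_P$ cover $E$ and lie in $\{S_J<\rho\}\subset B$. Also $\ell_J\le\lambda\le2\kappa\ell_J$. So \eqref{eq:D} holds with $D=e^{C\kappa}$.

We next estimate $p_*$. Since $t\le\rho$ and $t\le CJ\ell_J$, we have $At\le CJ$, that is, $t/\delta\le CJ/\kappa$. Lemma~\ref{lem:cells}(a) therefore gives
\[
\mu\{S_{J-1}<t\}\le(CJ/\kappa)^J\mu(P).
\]
Moreover, $\rho-\varrho_0\le CJ\ell_J$ and $\rho/\varrho_0\le2+2t/\delta\le CJ$. The last assertion of Lemma~\ref{lem:trace} then gives
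\[
\mu_J(B_J(\rho))\le e^{CJ}\mu_J(B_J(\varrho_0)).
\]
Finally, \eqref{eq:core2} with $h=1$ gives $\mu(B)\le e^{CJ}\mu\{S_{J-1}<t\}\,\mu_J(B_J(\rho))$. Altogether,
\[
p_*\ge(CJ/\kappa)^{-J}.
\]

Lemma~\ref{lem:cells}(b), applied with $\kappa=1$ and with $\kappa=J$, now yields an absolute constant $C_1\ge2$ such that
\begin{equation}\label{eq:two}
\ell_J\cI\ge c\min\{s,(C_1J)^{-J}\}\qquad\text{and}\qquad \ell_J\cI\ge C_1^{-J}s .
\end{equation}
Take $\Lambda\ge C_1^3$ so large that $\Lambda^{J/2}\ge J\log(C_1J)$ for all $J\ge2$. Let $j=\lceil J/2\rceil$.

If $u\ge N_j$, then $u\ge\Lambda^{J/2}$, so $s\le(C_1J)^{-J}$. The first bound in \eqref{eq:two} and \eqref{eq:Wl} give $sW(u)\le sW_J\le Cr\cI$.

If $u<N_j$, then $W(u)\le W_j\le\Lambda^{-J/3}W_J\le C_1^{-J}W_J$. The second bound in \eqref{eq:two} and \eqref{eq:Wl} give $sW(u)\le2r\cI$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

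The first implication of Theorem~\ref{thm:main} is a special case of Theorem~\ref{thm:order}(a), so we begin there.

\subsection{Proof of Theorem~\ref{thm:order}(a)}

Since $W(u)/u\to\infty$, we have $\Theta(u)=o(\log u)$. If $\mu$ is doubling, then $\log(1/V_x(r))=O(\log(1/r))$ as $r\downarrow0$, and hence $\ord_X\mu\equiv0$. The same argument shows that finite lower local order implies $X$-order zero, as stated in the Introduction.

For the converse, choose $u_0\ge\log4$, depending only on $C_P$ and $X$, such that
\[
\Theta(3u)-\Theta(u)<\frac1{12C_P},\qquad u\ge u_0 .
\]
Suppose that $\Delta_x(r)\ge u_0$. Lemma~\ref{lem:radial} first gives $\Delta_x(r/2)\ge2\Delta_x(r)$, and then
\[
\Theta(\Delta_x(r))+\frac1{6C_P}\le\Theta(2\Delta_x(r/2))\le\Theta(\Delta_x(r/2))+\frac1{12C_P}.
\]
By iteration, $\Theta(\Delta_x(2^{-k}r))\ge k/(12C_P)$ for every $k$. For $\varrho\le2^{-k}r$ we have
\[
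\log\frac1{V_x(\varrho)}\ge\Delta_x(2^{-k}r)-\log V_x(2r).
\]
Since $\Theta$ is increasing and $1$-Lipschitz, it follows that
\[
\ord_X\mu(x)\ge\frac1{12C_P\log2}>\frac1{9C_P}.
\]

Consequently, $\Delta_y(r)<u_0$ for all $r>0$ and all $y$ in the given dense set. We finish with the density argument of \cite[Lemma~5]{M}. Given $x$ and $r$, choose such a $y$ with $d(x,y)<r/4$. Then
\[
V_x(2r)\le V_y(3r)\le e^{2u_0}V_y(3r/4)\le e^{2u_0}V_x(r).
\]
Thus $\mu$ is doubling. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

If (i) holds, then $\Theta$ is bounded. Hence $\ord_X\mu\equiv0$, and $u/(2W(u))\le\Theta(u)-\Theta(u/2)\to0$. So Theorem~\ref{thm:order}(a) gives (ii). Clearly (ii) implies (iii). Neither implication uses \eqref{eq:H}.

Suppose now that \eqref{eq:H} holds and (i) fails. Let $(\Omega,d,\mu)$ be the space of Section~\ref{sec:product}, with parameters as in Proposition~\ref{prop:iso}. It is compact, geodesic and not doubling. We verify \eqref{eq:PI} with $\sigma=1$ by Maz'ya's truncation method (see \cite{HaK}).

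Let $f$ be integrable on a ball $B$, with an upper gradient $g$. We may assume that $\int_Bg<\infty$. The coordinate lines of $\Omega$ are isometric copies of the $Z_j$, and $g$ is integrable on almost every slice of $B$. On such a slice $f$ is absolutely continuous, with $|\partial_jf|\le g$ almost everywhere.

Let $M$ be a median of $f$ for $\mu_B$, and let $h$ be either $(f-M)_+$ or $(M-f)_+$. For $i\in\mathbb Z$, the pair
\[
f_i=\min\{1,(2^{1-i}h-1)_+\},\qquad g_i=2^{1-i}g\,\chi_{\{2^{i-1}<h<2^i\}}
\]
is admissible on $B$. Moreover, $\mu_B\{f_i=0\}\ge1/2$ and $\{f_i=1\}=\{h\ge2^i\}$. Since $h\le\sum_i2^i\chi_{\{h\ge2^i\}}$, Proposition~\ref{prop:iso} and the Fatou property give
\[
\|h\|_{X(B,\mu_B)}\le\sum_i2^i\phi_X(\mu_B\{h\ge2^i\})\le Cr_B\sum_i2^i\int g_i\,d\mu_B\le Cr_B\int g\,d\mu_B .
\]
Finally, $|f_B-M|\le\|f-M\|_{X(B,\mu_B)}$, so $\|f-f_B\|_{X(B,\mu_B)}\le2\|f-M\|_{X(B,\mu_B)}$. This proves \eqref{eq:PI} with $\sigma=1$ and an absolute constant $C_P$. Hence (iii) fails. \qed

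\subsection{Proof of Theorem~\ref{thm:order}(b)}

We use the same space. Fix $x$, and put $r_k=4R_{k+1}$. Since $\sum_{j>k}d_j\le3R_{k+1}$, the ball $B(x,r_k)$ contains the set where $d_j<R_{k+1}/k$ for all $j\le k$. We have $R_{k+1}\ge2^{-k}$ and $\ell_j\le1$, so (Z1) gives
\[
\mu_j(B_j(R_{k+1}/k))\ge e^{-C(n_j+k)}.
\]
Therefore, if $\Lambda$ was taken large enough,
\[
\log\frac1{V_x(r_k)}\le C(n_k+k^2)\le N_k .
\]
Here $w=W$ near infinity. By Lemma~\ref{lem:scales} and the inequality $N_j\le2\Lambda n_j$,
\[
\Theta(N_k)\le O(1)+6\Lambda^2\sum_{j\le k}\frac{n_j}{W_j}\le O(1)+6\Lambda^2\log\frac1{R_{k+1}}
\]
as $k\to\infty$. Hence $\ord_X\mu(x)\le6\Lambda^2$ for every $x\in\Omega$. \qed

\end{document}
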